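# Polynomial Time Algorithms for Fair and Efficient Division under Homogeneous Disutilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A competitive equilibrium with equal income (CEEI) divides chores efficiently, without envy, and so that no coalition objects. For convex 1-homogeneous disutilities it admits an FPTAS, but computing chore equilibria to exponential precision was recently shown to be CLS-hard. We determine which guarantees of CEEI inherit this hardness.

Our main result is that the individual guarantees do not. For arbitrary convex 1-homogeneous disutilities, given by value oracles, we find an allocation that is envy-free, gives everyone her fair share, and is Pareto optimal, all up to $\varepsilon$, in time polynomial in $\log(1/\varepsilon)$. This holds for chores and for mixed manna, and for piecewise-linear chores the output is exact.

For the coalitional guarantees, the answer depends on the preferences. With linear disutilities we compute in polynomial time an exactly group fair allocation: no coalition prefers the rescaled share of any other. With general homogeneous disutilities, finding a core allocation is CLS-hard with only three chores, and so is finding an efficient allocation that is envy-free for individuals and pairs.

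## 1 Introduction

Competitive equilibrium with equal income (CEEI) is the standard answer to the question of how divisible items should be shared [Var74]. Its prices are artificial, and its appeal lies in what they certify. The allocation is Pareto optimal, nobody envies anybody, everyone does at least as well as under equal division, and the same holds for coalitions.

For goods with concave 1-homogeneous utilities, a convex program delivers all of this to any precision [Eis61]. For chores, Bogomolnaia et al. [BMSY17] showed that equilibria are the positive critical points of the product of disutilities on the efficient frontier, and that they may be disconnected. Boodaghians, Chaudhury and Mehta [BCM22] gave an FPTAS for all well-behaved convex 1-homogeneous disutilities, and deduced approximate envy-freeness and Pareto optimality in time polynomial in $1/\varepsilon$. Equilibrium computation at higher precision is now known to be CLS-complete in Fisher markets with linear or CES disutilities [KMN26, LMT+26].

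This raises the question of which guarantees can be obtained without the equilibrium. For linear disutilities, envy-freeness, Pareto optimality and the core can be achieved together in polynomial time (see [Sha26, §1.1]). For nonlinear disutilities, to our knowledge, the only general route to envy-freeness and efficiency has been an approximate CEEI, at a cost exponential in the number of bits of accuracy.

We answer the question for each of the classical guarantees. In the table, "polynomial" means exact, or polynomial in $\log(1/\varepsilon)$.

| Guarantee, together with efficiency | Linear | Convex, 1-homogeneous |
|---|---|---|
| Envy-freeness and fair share | polynomial, see [Sha26] | **polynomial** |
| Core from equal division | polynomial, see [Sha26] | **CLS-hard** |
| Group fairness | **polynomial** | **CLS-hard**, even for pairs |

### 1.1 Model and Our Results

There are $n\ge2$ agents and one unit of each of $m$ items. The set of allocations is $\mathcal F=\{x\in\mathbb R_{\ge0}^{nm}:\sum_i x_i=\mathbf 1\}$. Agent $i$ has a convex, 1-homogeneous disutility $D_i:\mathbb R^m_{\ge0}\to\mathbb R$, which is therefore subadditive. For *chores*, $D_i\ge0$. For a *mixed manna*, neither sign nor monotonicity is restricted.

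We assume $|D_i(z)-D_i(z')|\le L\|z-z'\|_1$, and that an oracle returns $D_i(z)$ to any requested accuracy. Dividing all disutilities and $\varepsilon$ by $mL$, we may assume $|D_i|\le1$ on $[0,1]^m$. We take $\varepsilon\le 1$.

**Definition 1.** An allocation $x$ is *$\varepsilon$-fair* if:

1. *(no envy)* $D_i(x_i)\le D_i(x_k)+\varepsilon$ for all $i,k$;
2. *(fair share)* $D_i(x_i)\le D_i(\mathbf 1/n)+\varepsilon$ for all $i$;
3. *(Pareto optimality)* if $y\in\mathcal F$ has $D_i(y_i)\le D_i(x_i)$ for all $i$, then $D_i(y_i)\ge D_i(x_i)-\varepsilon$ for all $i$.

Our main result is proved in Sections 5 and 6.

**Theorem A.** *For any convex 1-homogeneous disutilities, including mixed manna, an $\varepsilon$-fair allocation can be computed in time polynomial in $n$, $m$ and $\log(L/\varepsilon)$. If each $D_i$ is given as a maximum of linear functions with nonnegative rational coefficients, a $0$-fair allocation can be computed in polynomial time.*

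For linear disutilities we obtain much more. An *$R$-coalition* is a probability vector on $[n]$ whose entries are multiples of $1/r$ for some integer $r\le R$. It describes a group of $r$ agents, with repetitions allowed.

**Definition 2.** An allocation $x$ is *$R$-group fair* if there are no $R$-coalitions $\alpha,\lambda$ and bundles $y_i\ge0$ such that $\sum_i\alpha_iy_i=\sum_k\lambda_kx_k$ and $D_i(y_i)\le D_i(x_i)$ on the support of $\alpha$, with at least one of these inequalities strict.

Taking $\alpha,\lambda$ uniform on sets of agents gives group fairness [CFSV19, FSV20]. Thus $R=n$ already covers envy-freeness, Pareto optimality, the core from equal division and group envy-freeness. Larger $R$ covers replica economies.

**Theorem B.** *For linear disutilities with rational coefficients $D_{ij}>0$, an exactly $R$-group fair allocation can be computed in time polynomial in $R$ and the input size.*

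Theorems A and B cannot be combined, unless every CLS problem is solvable in polynomial time. Say that a set $S$ of agents *$\varepsilon$-prefers* a bundle $z$ if it can divide $z$ so that each $i\in S$ has disutility at most $D_i(x_i)-\varepsilon$.

**Theorem C.** *Given $\varepsilon$ in binary and convex, 1-homogeneous, strictly increasing disutilities on three chores that can be evaluated in polynomial time, it is CLS-hard to find an allocation with either one of the following properties.*

* (Core) *No nonempty $S$ $\varepsilon$-prefers $\frac{|S|}{n}\mathbf 1$.*
* (Pairs) *No $S$ $\varepsilon$-prefers $\sum_{k\in T}x_k$, where $|S|=|T|\in\{1,2,n\}$.*

Every CEEI has both properties, so solutions exist. We have not tried to optimize the polynomials in Theorems A and B, and their degrees are large.

### 1.2 Overview of the Algorithm and Analysis

As in [BCM22], we work in disutility space and increase the product of disutilities along the efficient frontier. We do so only to an inverse-polynomial accuracy that does not depend on $\varepsilon$.

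**Primary difficulty.** Continuing this search to exponential accuracy is the hard problem. Incomes are determined by the normal to the frontier, and the normal can vary at arbitrarily fine scales. We therefore need a certificate of fairness that does not involve incomes.

**Envy as a finite difference.** Suppose that $i$ envies $k$ at the disutility profile $d$. Handing a quarter of $k$'s bundle to $i$ lowers $d_k$ by a quarter, and raises $d_i$ by less than a quarter. Envy is thus excluded by a condition on the *position* of the frontier at a second, distant point.

If the frontier bends between the two points, the condition holds with room to spare. If it is nearly straight, approximate local optimality and convexity control every normal near both points. The condition is then a small Lipschitz perturbation of a known linear inequality. These inequalities form a well-conditioned system, so repeated linearization converges geometrically.

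**Coalitions.** Coalitional conditions can be exponentially ill-conditioned. For linear disutilities we avoid this with a flow argument: a coalitional trade moves either nothing or a noticeable amount across each cut of the agents. For general disutilities the ill-conditioning cannot be avoided. A chain of $\kappa$ types that approach each other geometrically forces incomes to agree to within $O(2^{-\kappa})$.

### 1.3 Organization

Section 2 discusses related work, and Section 3 gives the local search shared by both algorithms. Section 4 treats linear disutilities and Section 5 treats general ones. Section 6 handles the remaining mixed-manna instances, and Section 7 proves hardness. Two technical proofs are in Appendix A.

## 2 Related Work

Following [BCM22], faster approximation schemes for chore equilibria were given in [CGMM22, CKMN24], and price dynamics for homogeneous disutilities in [CKMN25]. Chen, Jiang and So [CJS24] prove linear convergence for linear disutilities, at an instance-dependent rate. Exact linear equilibria are computable in polynomial time for a fixed number of agents or chores [BS24], and for disutility matrices of rank two [KMN26].

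The closest earlier result is the strongly polynomial computation of an envy-free, Pareto optimal core allocation of additive divisible chores. Shah [Sha26, §1.1] states it and attributes it to a separate paper. We know only this statement, do not use it, and claim no novelty for that special case. Envy-freeness and efficiency for bivalued chores were obtained earlier in [GMQ22]. Freeman, Shah and Vaish [FSV20] construct group fair lotteries over chores, given a CEEI. Outside the homogeneous model, envy-freeness with efficiency is PPAD-hard in matching markets [TV24].

Our correction step is a Newton-type method for inequalities in the spirit of Robinson [Rob72], analysed with a Hoffman bound [Hof52]. Our hardness proof is a quantitative version of two classical phenomena: rich type spaces force equal incomes [Var76], and the core of a replicated economy shrinks to its equilibria [DS63]. Like [KMN26, LMT+26], it encodes the hard function in the price potential of [CKMN24, CKMN25].

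## 3 Preliminaries

Write $\circ$ for the coordinatewise product and $B_1$ for the unit $\ell_1$ ball. Let
$$\mathcal K=\{d\in\mathbb R^n:\exists x\in\mathcal F,\ D_i(x_i)\le d_i\ \forall i\},\qquad t^*=\min_{x\in\mathcal F}\max_iD_i(x_i).$$
The set $\mathcal K$ is closed, convex and upward closed. **Until Section 6 we assume $t^*>0$.** For $d>0$, define $g(d)>0$ by
$$1/g(d)=\min_{x\in\mathcal F}\max_i D_i(x_i)/d_i .$$
Then $g$ is 1-homogeneous, and $g(d)\ge1$ exactly when $d\in\mathcal K$. Hence $g$ is nondecreasing and concave.

We use the standard fact that a Lipschitz convex function with a value oracle can be minimized over an explicit polytope to additive error $\delta$, in time polynomial in the size of the polytope, $\log(1/\delta)$ and the logarithm of the Lipschitz constant [GLS88, Ch. 4]. So $g(d)$, and an allocation attaining it, can be computed to relative error $\delta$ in time polynomial in $n$, $m$, the size of $d$, and $\log(1/(\delta t^*))$.

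**Lemma 1.** *Let $0<\tau\le1/100$ be rational and let $\eta=\tau^3$. In time polynomial in $n$, $m$, $1/\tau$, the size of $\tau$ and $\log(1/t^*)$, we can find $\bar d>0$ with the following property. Put*
$$a=\bar d/g(\bar d),\qquad G(u)=g(a\circ u),\qquad H(u)=\tfrac1n\textstyle\sum_iu_i-G(u).$$
*Then $a\le\mathbf 1$, and $H(\mathbf 1+\sigma e_i)\le4\sigma^2$ for all $i$ and all $\sigma\in\{\pm\tau,\pm\eta\}$.*

*Proof.* Giving everything to agent $i$ shows that $g(d)\ge d_i$. Hence $a\le\mathbf 1$, and the potential $\Phi(d)=g(d)/\prod_id_i^{1/n}$ is at least $1$.

Start at $d=\mathbf 1$, where $\Phi=1/t^*$. For each of the $4n$ points $d'=d\circ(\mathbf 1+\sigma e_i)$, estimate $\Phi(d')/\Phi(d)$ to within $\eta^2/2$. Move to $d'$ if its estimate is at most $1-3\eta^2/2$, and repeat. Each move multiplies $\Phi$ by at most $1-\eta^2$. So there are at most $\eta^{-2}\log(1/t^*)$ moves, and all numbers have polynomial size.

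At the final point $\bar d$, every ratio is at least $1-2\eta^2$. Therefore
$$G(\mathbf 1+\sigma e_i)\ge(1-2\sigma^2)(1+\sigma)^{1/n}\ge(1-2\sigma^2)\Big(1+\frac{\sigma-\sigma^2}{n}\Big)\ge1+\frac\sigma n-4\sigma^2.\qquad\square$$

The function $H$ is convex and $H(\mathbf 1)=0$. Call a point $c$ *flat* if $\|c-\mathbf 1\|_1\le\frac12$ and $H\le4\tau^2$ on $c+\frac\tau2B_1$.

**Lemma 2.**

1. *Subgradients of $H$ at $\mathbf 1$ have $\ell_\infty$ norm at most $4\eta$. Hence $H(u)\ge-4\eta\|u-\mathbf 1\|_1$ for all $u>0$.*
2. *$H\le4\tau^2$ on $\mathbf 1+\tau B_1$. In particular, $\mathbf 1$ is flat.*
3. *If $c$ is flat, all subgradients of $H$ at points of $c+\frac\tau4B_1$ have $\ell_\infty$ norm at most $20\tau$.*

*Proof.* A subgradient $\xi$ at $\mathbf 1$ satisfies $\pm\eta\xi_i\le H(\mathbf 1\pm\eta e_i)\le4\eta^2$, which gives part 1. Part 2 holds at the vertices of the ball, and so throughout it by convexity. For part 3, a subgradient $\xi$ at $u\in c+\frac\tau4B_1$ satisfies
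$$\pm\tfrac\tau4\xi_i\le H(u\pm\tfrac\tau4e_i)-H(u)\le4\tau^2+4\eta\le5\tau^2.\qquad\square$$

The supergradients of $G$ at $u$ are the vectors $\beta=\mathbf 1/n-\xi$, where $\xi$ is a subgradient of $H$. By homogeneity, $\langle\beta,u\rangle=G(u)$ and $\langle\beta,w\rangle\ge G(w)$ for all $w>0$. So the linear function $d\mapsto\sum_i\beta_id_i/a_i$ is at least $1$ on the positive part of $\mathcal K$, with equality at the positive point $a\circ u/G(u)$. A local minimum over a convex set is global, so
$$\sum_i\beta_iD_i(y_i)/a_i\ge1\qquad\text{for all }y\in\mathcal F.\tag{1}$$

## 4 Polynomial-Time Algorithm for Group Fairness under Linear Disutilities

In this section we prove Theorem B. Weights $\beta>0$ *support* an allocation if each chore $j$ goes only to agents who minimize $\beta_iD_{ij}$. We move the weights of an approximate equilibrium slightly into the interior of the region that supports its large assignments. The resulting slack rules out every coalitional trade.

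### 4.1 The Algorithm

Set
$$M=n^2m,\qquad\mu=\frac1{400n^2M},\qquad\tau=\frac{\mu}{1000\,nmR^2},\qquad\Delta=25n\tau .$$
Here $g$ is computed exactly by linear programming. Write $s_{kji}(\beta)=\beta_iD_{ij}-\beta_kD_{kj}$.

**Algorithm 1.**

1. Apply Lemma 1 and divide each $D_i$ by $a_i$, so that $a=\mathbf 1$ and $G=g$.
2. By linear programming, find $x^0\in\mathcal F$ with all $D_i(x^0_i)\le1$, and a supergradient $\beta^0/n$ of $g$ at $\mathbf 1$. Put $p^0_j=\min_i\beta_i^0D_{ij}$. Call $(k,j)$ *heavy* if $p_j^0x^0_{kj}>2\tau$.
3. Let $\Pi$ be the set of $\beta$ with $\|\beta-\beta^0\|_\infty\le\Delta$ and $s_{kji}(\beta)\ge0$ for all heavy $(k,j)$ and all $i$. For each of the $M$ triples $(k,j,i)$, find a maximizer $\beta^{kji}$ of $s_{kji}$ on $\Pi$.
4. Put $\tilde\beta=(1-M\mu)\beta^0+\mu\sum_{k,j,i}\beta^{kji}$, then $u_i=1/\tilde\beta_i$ and $d=u/g(u)$.
5. Return any $x\in\mathcal F$ with $D_i(x_i)\le d_i$ for all $i$.

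The running time is polynomial. By Lemma 2, $\|\beta^0-\mathbf 1\|_\infty\le4n\eta$. By (1), $x^0$ has profile exactly $\mathbf 1$ and is supported by $\beta^0$. So $\beta^0\in\Pi$, and
$$s_{kji}(\tilde\beta)\ge\mu\max_{\Pi}s_{kji}\qquad\text{for heavy }(k,j).\tag2$$
Moreover, $\|\tilde\beta-\mathbf 1\|_\infty\le4n\eta+M\mu\Delta\le\tau/(8n)$. It follows that $\|u-\mathbf 1\|_\infty\le\tau/(4n)$ and $\|d-\mathbf 1\|_\infty\le\tau/n$.

Let $\beta/n$ be a supergradient of $g$ at $u$. Define prices $p_j=\min_i\beta_iD_{ij}$ and incomes $b_i=\beta_id_i$. Lemma 2 gives $\|\beta-\mathbf 1\|_\infty\le20n\tau$, so
$$\|\beta-\beta^0\|_\infty\le\Delta,\qquad\|b-\mathbf 1\|_\infty\le\Delta,\qquad p\le2p^0 .$$
By (1), every allocation with profile at most $d$ has profile exactly $d$ and is supported by $\beta$.

### 4.2 Correctness

We first show that heavy assignments survive the change of profile.

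**Claim 3.** *Some allocation $\hat x$ with profile $d$ satisfies $p^0_j|\hat x_{ij}-x^0_{ij}|\le2\tau$ for all $i,j$.*

*Proof.* Choose $\hat x$ with profile $d$ that minimizes $\|\hat x-x^0\|_1$. Draw an arc $k\to j$ if $\hat x_{kj}<x^0_{kj}$, and an arc $j\to i$ if $\hat x_{ij}>x^0_{ij}$.

Suppose that there is a simple cycle $i_1,j_1,i_2,\dots,j_r,i_{r+1}=i_1$. Since $\beta^0$ supports $x^0$, we have $\prod_tD_{i_tj_t}\le\prod_tD_{i_{t+1}j_t}$. Since $\beta$ supports $\hat x$, the reverse inequality also holds. As the products are equal, we can return small positive amounts of each $j_t$ from $i_{t+1}$ to $i_t$ without changing any disutility. This contradicts minimality, so the graph is acyclic.

Put flow $p^0_j|\hat x_{ij}-x^0_{ij}|$ on each arc. Flow is conserved at the chores. Because $\beta^0$ supports $x^0$, the net inflow at agent $i$ is
$$\sum_jp^0_j(\hat x_{ij}-x^0_{ij})\le\beta_i^0(d_i-1).$$
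The positive net inflows therefore total at most $2\tau$. In an acyclic flow, this bounds the flow on every arc. $\square$

Thus $\hat x_{kj}>0$ for every heavy pair. Consequently $p_j=\beta_kD_{kj}$ for such pairs, and $\beta\in\Pi$. Every other pair has $p_j\hat x_{kj}\le8\tau$.

The next claim says that reassigning a heavy pair wastes more than the income difference it can exploit.

**Claim 4.** *If $(k,j)$ is heavy, then $\beta_iD_{ij}-p_j\ge(1+\mu/4)(b_i-b_k)_+\,p_j$ for every $i$.*

*Proof.* The left side is $s_{kji}(\beta)\ge0$. Since $\beta=g(u)\,b\circ\tilde\beta$,
$$s_{kji}(\beta)=g(u)\,b_i\,s_{kji}(\tilde\beta)+\frac{b_i-b_k}{b_k}p_j\ \ge\ \frac\mu2\,s_{kji}(\beta)+\frac{b_i-b_k}{b_k}p_j ,$$
where we used (2) and $g(u)b_i\ge\frac12$. Now use $b_k\le1+\Delta\le1+\mu/8$ and $(1+\mu/8)(1-\mu/2)(1+\mu/4)\le1$. $\square$

*Proof of Theorem B.* Suppose that $\alpha,\lambda,y$ violate Definition 2 for the output $x$, and let $v=\alpha-\lambda$. Then $x_i'=(1-\lambda_i)x_i+\alpha_iy_i$ defines an allocation with $D_i(x'_i)\le(1+v_i)d_i$, strictly for some $i$. Define the nonnegative numbers
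$$W_i=\sum_j(\beta_iD_{ij}-p_j)x'_{ij},\qquad r_i=\beta_i\big((1+v_i)d_i-D_i(x_i')\big).$$
They satisfy $\langle p,x_i'-\hat x_i\rangle=v_ib_i-W_i-r_i$. The left sides sum to zero, so
$$\sum_iW_i<\sum_i(W_i+r_i)=\langle v,b\rangle\le2\Delta.\tag3$$
For every set $A$ of agents, it follows that $\sum_{i\in A}\langle p,x'_i-\hat x_i\rangle\ge v(A)-4\Delta$, where $v(A)=\sum_{i\in A}v_i$.

Decompose the change from $\hat x$ to $x'$ into transfers $T_{kji}\ge0$ with
$$\sum_iT_{kji}=p_j(\hat x_{kj}-x'_{kj})_+,\qquad\sum_kT_{kji}=p_j(x'_{ij}-\hat x_{ij})_+ .$$
Let $I(A)$ be the sum of $T_{kji}$ over heavy $(k,j)$ with $k\notin A$ and $i\in A$. Transfers from pairs that are not heavy total at most $8nm\tau$, so
$$I(A)\ge v(A)-4\Delta-8nm\tau\ge v(A)-\mu/(8R^2).$$
If $v(A)>0$, then $v(A)\ge1/R^2$, and hence $I(A)\ge(1-\mu/8)v(A)$. Therefore $(1+\mu/4)I(A)\ge v(A)$ for every $A$.

Apply this to the sets $A_t=\{i:b_i>t\}$. By Claim 4,
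$$\sum_iW_i\ge\Big(1+\frac\mu4\Big)\sum_{(k,j)\text{ heavy}}\sum_iT_{kji}(b_i-b_k)_+=\Big(1+\frac\mu4\Big)\int_0^\infty I(A_t)\,dt\ge\int_0^\infty v(A_t)\,dt=\langle v,b\rangle .$$
This contradicts (3). $\square$

## 5 1-Homogeneous Disutilities: Fair Allocations to Exponential Precision

Nothing in this section uses the sign or monotonicity of the $D_i$. Apply Lemma 1 with $\tau=1/(1000n^4)$, and let $U=\{u:\|u-\mathbf 1\|_\infty\le\tau^2/2\}$.

A *comparison* is a vector $v=e_i-\lambda$, where $\lambda=e_k$ for some $k\ne i$, or $\lambda=\mathbf 1/n$. Its *benchmark* in an allocation $x$ is the bundle $z=\sum_k\lambda_kx_k$. Conditions 1 and 2 of Definition 1 say that $D_i(x_i)\le D_i(z)+\varepsilon$ for every comparison. For $t\in[0,1]$ we use the allocation
$$y^t_i=(1-t\lambda_i)x_i+tz,\qquad y^t_k=(1-t\lambda_k)x_k\quad(k\ne i).\tag4$$

Estimate each $H(\mathbf 1+v/2)$ to within $\tau^2$, and call $v$ *active* if the estimate is at most $3\tau^2$. For active $v$ and $u\in U$, define
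$$E_v(u)=4n\big[G(u\circ(\mathbf 1+v/4))-G(u)\big].$$

**Lemma 5.** *Let $u,w\in U$.*

1. *If $v$ is inactive, then $G(u\circ(\mathbf 1+v/2))\le G(u)-\tau^2$.*
2. *Supergradients of $G$ at $u$, and at $u\circ(\mathbf 1+v/4)$ for active $v$, have all entries at least $1/(2n)$.*
3. *If $v$ is active, then $|E_v(w)-E_v(u)-\langle v,w-u\rangle|\le180n^2\tau\|w-u\|_\infty$.*

*Proof.* If $v$ is inactive, then $G(\mathbf 1+v/2)=1-H(\mathbf 1+v/2)\le1-2\tau^2$. By monotonicity and homogeneity,
$$G(u\circ(\mathbf 1+v/2))\le(1+\tau^2/2)(1-2\tau^2),\qquad G(u)\ge1-\tau^2/2 .$$
This proves part 1.

Let $v$ be active, so that $H(\mathbf 1+v/2)\le4\tau^2$, and put $c=\mathbf 1+v/4$. Each point of $c+\frac\tau2B_1$ is the midpoint of $\mathbf 1+v/2$ and a point of $\mathbf 1+\tau B_1$. Hence $c$ is flat.

Since $U\subseteq\mathbf 1+\frac\tau4B_1$ and $U\circ c\subseteq c+\frac\tau4B_1$, Lemma 2 bounds the subgradients of $H$ by $20\tau$ on both $U$ and $U\circ c$. This proves part 2. Finally,
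$$E_v(u)=\langle v,u\rangle+4n[H(u)-H(u\circ c)].$$
Between $u$ and $w$, the last term changes by at most $4n\cdot20\tau\cdot(1+\frac54)\|w-u\|_1$, which gives part 3. $\square$

### 5.1 Small Finite Differences Suffice for Fairness

**Lemma 6.** *Let $0<\delta\le\tau^2/4$, and let $u\in U$ satisfy $E_v(u)\le\delta$ for all active $v$. Put $\rho=(1+\delta)/G(u)$. Every $x\in\mathcal F$ with $D_i(x_i)\le\rho a_iu_i$ for all $i$ is $40n\delta$-fair.*

*Proof.* **Conditions 1 and 2.** Put $\zeta=20n\delta$, and suppose that the benchmark of some comparison $v=e_i-\lambda$ has $D_i(z)\le\rho a_i(u_i-\zeta)$. By subadditivity, the profile of the allocation (4) is at most
$$\rho\,a\circ\big(u\circ(\mathbf 1+tv)-t\zeta e_i\big).$$
This vector lies in $\mathcal K$, so for $t\in\{\frac14,\frac12\}$,
$$G\big(u\circ(\mathbf 1+tv)-t\zeta e_i\big)\ge1/\rho\ge G(u)-2\delta.\tag5$$
If $v$ is inactive, take $t=\frac12$. By Lemma 5(1), the left side of (5) is at most $G(u)-\tau^2$, a contradiction. If $v$ is active, take $t=\frac14$. By Lemma 5(2), the left side is at most
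$$G(u)+\frac{\delta}{4n}-\frac{\zeta}{8n}<G(u)-2\delta,$$
again a contradiction. Hence $D_i(x_i)-D_i(z)<\rho a_i\zeta\le40n\delta$.

**Condition 3.** Let $\beta$ be a supergradient of $G$ at $u$. Then $\sum_i\beta_iD_i(x_i)/a_i\le\rho\langle\beta,u\rangle=1+\delta$. By (1), every $y\in\mathcal F$ satisfies
$$\sum_i\beta_i\big(D_i(x_i)-D_i(y_i)\big)/a_i\le\delta .$$
If all the differences are nonnegative, then each is at most $\delta a_i/\beta_i\le2n\delta$. $\square$

### 5.2 Algorithm, and Convergence Guarantees

By Lemma 5(3), the inequalities $E_v\le0$ are almost linear. The next lemma, proved in Appendix A, shows that their linear parts are well conditioned.

**Lemma 7.** *Consider a feasible system $\langle v,w\rangle+c_v\le0$, where $v$ ranges over some set of comparisons. If $\nu\ge0$ and all $c_v\le\nu$, then it has a solution with $\|w\|_\infty\le n^2\nu$.*

**Algorithm 2.** Let $\delta=\min\{\varepsilon/(40n),\tau^2/4\}$.

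1. Run Lemma 1 and determine the active comparisons. Set $u=\mathbf 1$ and $\nu=8n\eta$.
2. While $\nu>\delta$:
   * for each active $v$, compute a rational $c_v\in[E_v(u)-\nu/4,\ E_v(u)]$;
   * find $w$ of least $\ell_\infty$ norm with $\langle v,w\rangle+c_v\le0$ for all active $v$;
   * set $u\gets u+w$ and $\nu\gets\nu/2$.
3. Return $x\in\mathcal F$ with $D_i(x_i)\le(1+\delta)\,\bar d_iu_i/g(\bar d\circ u)$ for all $i$.

**Lemma 8.** *The linear programs in step 2 are feasible. Initially and after each iteration, $E_v(u)\le\nu$ for all active $v$, and $\|u-\mathbf 1\|_\infty\le16n^3\eta\le\tau^2/60$.*

*Proof.* Initially, $E_v(\mathbf 1)=-4nH(\mathbf 1+v/4)\le8n\eta$ by Lemma 2(1).

Consider an iteration, and let $\beta$ be a supergradient of $G$ at $u$. Concavity gives $c_v\le E_v(u)\le n\langle v,\beta\circ u\rangle$. So the system is feasible, since $-n\,\beta\circ u$ solves it. By Lemma 7, the chosen solution has $\|w\|_\infty\le n^2\nu$. The total movement, including this step, is at most $2n^2\cdot8n\eta$, so $u+w\in U$. By Lemma 5(3),
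$$E_v(u+w)\le c_v+\frac\nu4+\langle v,w\rangle+180n^4\tau\nu\le\frac\nu2.\qquad\square$$

There are $O(\log(1/\delta))$ iterations, and each adds a vector of polynomial size to $u$. The bound in step 3 equals $(1+\delta)a_iu_i/G(u)$, so Lemma 6 applies to the output. We have proved the following.

**Theorem 9.** *If $t^*>0$, Algorithm 2 returns an $\varepsilon$-fair allocation in time polynomial in $n$, $m$, $\log(1/\varepsilon)$ and $\log(1/t^*)$.*

### 5.3 Exact Solutions for Piecewise-Linear Chores

Let each $D_i$ be an explicit maximum of nonnegative rational linear functions. If $t^*=0$, an allocation with all disutilities zero is $0$-fair. Otherwise $a$ is rational, and
$$G(w)=\max\Big\{t:\ y\ge0,\ \sum_iy_i=t\mathbf 1,\ D_i(y_i)\le a_iw_i\ \forall i\Big\}.$$
This is a linear program in which $w$ appears only on the right-hand side. By duality, $G(w)=\min_{\beta\in\mathcal B}\langle\beta,w\rangle$ for a finite set $\mathcal B$ of vectors of polynomial size, and a minimizing $\beta$ can be found in polynomial time.

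Run steps 1 and 2 of Algorithm 2 with a value of $\delta$ chosen below. For each active $v$, take $\beta^v\in\mathcal B$ attaining the minimum at $u\circ(\mathbf 1+v/4)$. Minimize $\theta\ge0$ subject to
$$x\in\mathcal F,\qquad w\in U,\qquad D_i(x_i)\le a_iw_i\ \ \forall i,\qquad\langle\beta^v,w\circ(\mathbf 1+v/4)\rangle\le1+\theta\ \ \forall\text{ active }v.$$
By Lemma 8, the point $w=u/G(u)$ is feasible with $\theta=\delta$. The size of this linear program has a polynomial bound that does not depend on $\delta$. Its optimum is therefore either $0$ or at least $2^{-q}$, where $q$ is a known polynomial in the input size.

Taking $\delta<2^{-q}$ gives $w\in U$ with $G(w\circ(\mathbf 1+v/4))\le1\le G(w)$ for all active $v$. An allocation with profile at most $a\circ w/G(w)$ then satisfies Lemma 6 for arbitrarily small $\delta$, so it is $0$-fair. This proves the second part of Theorem A.

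## 6 Extending to All Mixed Manna

By estimating $t^*$ to within $\varepsilon/16$, we certify that $t^*\ge\varepsilon/8$ or that $t^*\le\varepsilon/4$. Theorem 9 covers the first case. For the second we use a shifted Eisenberg–Gale program.

**Lemma 10.** *If $t^*\le\varepsilon/4$, an $\varepsilon$-fair allocation can be found in time polynomial in $n$, $m$ and $\log(1/\varepsilon)$.*

*Proof.* Let $r_i(x)=\varepsilon/2-D_i(x_i)\le2$ and $r_0=(\varepsilon/8)^n$. Let $\psi$ equal $\log$ above $r_0$, and the tangent of $\log$ at $r_0$ below it. The function $\sum_i\psi(r_i(x))$ is concave, with Lipschitz constant $O(1/r_0)$. Compute $x\in\mathcal F$ that maximizes it to within $\varepsilon^2/200$.

The maximum is at least $n\log(\varepsilon/4)$. Any allocation with some $r_i<r_0$ has value below $n\log(\varepsilon/4)-\log2$. Hence all $r_i(x)\ge r_0$. Since $\psi\ge\log$, no allocation with all $r_i>0$ increases $\sum_i\log r_i$ by more than $\varepsilon^2/200$.

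A violation of condition 3 would increase this sum by at least $\log(1+\varepsilon/2)$, which is too much. Next, suppose that a comparison $v=e_i-\lambda$ has $D_i(z)<D_i(x_i)-\varepsilon$. Then $-D_i(z)\ge(1+\varepsilon/4)r_i(x)$. With $w=v+\frac\varepsilon4e_i$, the allocation (4) satisfies $r_k(y^t)\ge(1+tw_k)r_k(x)$ for all $k$. Since $\|w\|_2^2\le3$, taking $t=\varepsilon/24$ increases the sum by at least
$$\sum_k\log(1+tw_k)\ge t\varepsilon/4-3t^2=\varepsilon^2/192,$$
a contradiction. $\square$

This completes the proof of Theorem A.

## 7 1-Homogeneous Disutilities: Coalitional Fairness is CLS-Hard

We reduce from the following problem, which is CLS-hard even with its promise [FGHS23, Theorem 4.1]. The input consists of $\varepsilon_0,L_0>0$ in binary, and polynomial-time evaluable circuits for a function $f:[0,1]^2\to\mathbb R$ and its gradient, both promised to be $L_0$-Lipschitz. The task is to find an *$\varepsilon_0$-KKT point*. This is a point $\xi$ with $\partial_jf(\xi)\le\varepsilon_0$ whenever $\xi_j>0$, and $\partial_jf(\xi)\ge-\varepsilon_0$ whenever $\xi_j<1$. We may assume $\varepsilon_0\le1\le L_0$. All constants hidden in $O(\cdot)$ below are absolute.

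### 7.1 The Construction

**Prices.** Let $C=\{p\in\mathbb R^3_{\ge0}:p_3\le p_j\le2p_3\text{ for }j=1,2\}$. This convex cone is closed under coordinatewise minimum. For nonzero $p\in C$, put
$$P=p_1+p_2+p_3,\qquad y(p)=\frac{(p_1-p_3,\ p_2-p_3)}{100P}.$$
The map $y$ identifies the slice $P=1$ affinely with a polygon $Y\subseteq[0,1/400]^2$. Write $p(y)$ for its inverse, and put $\ell_z(y)=\langle p(y),z\rangle$ for a bundle $z$.

The map $\xi(y)=(p_1/p_3-1,\ p_2/p_3-1)$ is a fixed diffeomorphism from $Y$ onto $[0,1]^2$. Choose $\sigma=\Theta(1/L_0)$ small enough that $\varphi(y)=\sigma\big(f(\xi(y))-f(0)\big)$ has absolute value, gradient norm and gradient Lipschitz constant all at most $1/100$.

**Agents.** Let $\delta=2^{-\kappa}$ be a sufficiently small constant times $\sigma\varepsilon_0$, and let
$$J=\{0,1\}\cup\{2^{-k},\,1-2^{-k}:1\le k\le\kappa\}.$$
A *type* is a pair $(\omega,s)$ with $\omega\in\{\pm e_1,\pm e_2\}$ and $s\in J$. There are four agents of each type, so $n=16(2\kappa+1)$. Set $\varepsilon=\delta^2/n^3$. For an agent $i$ of type $(\omega,s)$, define
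$$h_i(y)=\varphi(y)+\|y\|_2^2+s\big(8\langle\omega,y\rangle-4\langle\omega,y\rangle^2\big),\qquad D_i(z)=\max_{y\in Y}\ \ell_z(y)\,e^{-h_i(y)} .$$
The set $J$ has mean $\frac12$. Averaging over $\omega$ and $s$ therefore gives
$$\frac1n\sum_ih_i=\varphi.\tag6$$

The following estimates are verified in Appendix A.

**Claim 11.** *We have $|h_i|\le0.04$, and $e^{h_i}$ is 1-strongly convex on $Y$. The function $N_i(p)=Pe^{h_i(y(p))}$, with $N_i(0)=0$, is convex and nondecreasing on $C$.*

Each $D_i$ is a maximum of linear functions with coefficients in $[\frac16,1]$. So it is convex, 1-homogeneous and strictly increasing. It can be evaluated in polynomial time by bisection, since $D_i(z)\le c$ exactly when the convex function $ce^{h_i}-\ell_z$ is nonnegative on $Y$.

**Lemma 12.** *Let $c_i>0$ for $i\in S$. If $\ell_z\le\sum_{i\in S}c_ie^{h_i}$ on $Y$, then $S$ can divide $z$ into bundles $z_i$ with $D_i(z_i)\le c_i$.*

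*Proof.* Let $Q$ be the compact convex set of tuples $(p^i)_{i\in S}\in C^S$ with $\sum_ic_iN_i(p^i)\le1$. Then
$$\max_iD_i(z_i)/c_i=\max_Q\sum_i\langle p^i,z_i\rangle .$$
By the minimax theorem, the minimum of this quantity over divisions of $z$ equals $\max_Q\langle\underline p,z\rangle$, where $\underline p\in C$ is the coordinatewise minimum of the $p^i$. By the hypothesis and monotonicity,
$$\langle\underline p,z\rangle\le\sum_ic_iN_i(\underline p)\le\sum_ic_iN_i(p^i)\le1.\qquad\square$$

### 7.2 Fairness Forces Equal Incomes

Let $x$ satisfy (Core) or (Pairs). Put
$$d_i=D_i(x_i),\qquad w_i=d_ie^{h_i},\qquad\Psi=\sum_iw_i .$$
Since $w_i\ge\ell_{x_i}$ and $\sum_i\ell_{x_i}=1$, we have $\Psi\ge1$. Let $y^*$ minimize $\Psi$ on $Y$, and call $b_i=w_i(y^*)$ the *income* of agent $i$. By Lemma 12, if $d_i>\varepsilon$ for all $i\in S$, then
$$\sum_{i\in S}w_i-\ell_z\ge2n\varepsilon\ \text{ on }Y\quad\Longrightarrow\quad S\ \varepsilon\text{-prefers }z.\tag7$$

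**Claim 13.** *All $d_i$ lie in $[\frac1{4n},\frac2n]$, and $\Psi(y^*)\le1+2n\varepsilon$. Agents of the same type have disutilities within $8n\varepsilon$ of each other.*

*Proof.* We begin with the lower bound. Under (Core), suppose that $r\ge1$ agents have $d_i<1/(4n)$, and let $S$ consist of the others. Then $\sum_Sw_i\ge1-r/(2n)=|S|/n+r/(2n)$, so $S$ blocks by (7). Under (Pairs), the absence of $\varepsilon$-envy gives
$$d_k\le D_k(x_i)+\varepsilon\le e^{0.08}d_i+\varepsilon\qquad\text{for all }i,k.\tag8$$
Since $\Psi\ge1$, some $d_k$ is at least $e^{-0.04}/n$, and the lower bound follows.

In both cases, (7) with $S=[n]$ now gives $\Psi(y^*)\le1+2n\varepsilon$. The upper bound on $d_i$ follows from singleton coalitions under (Core), and from (8) and the bound on $\Psi(y^*)$ under (Pairs).

The last statement is immediate under (Pairs). Under (Core), let $S_0$ contain the two agents of each type with the largest $d_i$. If two agents of one type differ by $\gamma$, then $\sum_{S_0}w_i\ge\Psi/2+\gamma/4$. So (7) gives $\gamma\le8n\varepsilon$. $\square$

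From now on we represent each type by one of its agents. Changing representatives changes any sum of the $w_i$ by $O(n^2\varepsilon)=O(\delta^2/n)$. We keep the coalition $S_0$, which has $n/2$ members and satisfies $\sum_{S_0}w_i\ge\Psi/2$. For a fixed $\omega$, let $\Lambda(s)$ be the logarithm of the income of type $(\omega,s)$.

**Claim 14.** *If $s\ne s'$ and $\bar s=(s+s')/2$ all lie in $J$, then $\Lambda(s)+\Lambda(s')\le2\Lambda(\bar s)+O(\delta^2)$.*

*Proof.* At some point of $Y$ we must have $w_s+w_{s'}\le2w_{\bar s}+O(\delta^2/n)$. Otherwise (7) contradicts either hypothesis, as follows. Under (Pairs), agents of types $s$ and $s'$ prefer the total bundle of two agents of type $\bar s$. Under (Core), replacing the two agents of type $\bar s$ in $S_0$ by unused agents of types $s$ and $s'$ gives a blocking coalition.

Since $h_s+h_{s'}=2h_{\bar s}$, the AM–GM inequality gives $w_s+w_{s'}\ge2\sqrt{d_sd_{s'}}\,e^{h_{\bar s}}$. Hence $\sqrt{d_sd_{s'}}\le d_{\bar s}(1+O(\delta^2))$. Multiply by $e^{h_{\bar s}(y^*)}$ and take logarithms. $\square$

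**Claim 15.** *If $i,k$ have different types and $h_k-h_i$ is $9\delta$-Lipschitz, then $b_k\le b_i(1+O(\delta^2))$.*

*Proof.* Assume $b_k\ge b_i$, and write $r=\|y-y^*\|_2$. Since $w_k\ge(b_k/b_i)(1-9\delta r)w_i$, we have
$$w_k-w_i\ge(b_k-b_i)/2-O(\delta r/n).$$

Under (Pairs), take $S=\{k\}$ and $z=x_i$. The function $w_i-\ell_z$ is nonnegative and $\frac1{4n}$-strongly convex, and its value at $y^*$ is at most $\Psi(y^*)-1\le2n\varepsilon$. Its nonnegativity at the midpoint of $y$ and $y^*$ gives $w_i-\ell_z\ge r^2/(16n)-2n\varepsilon$.

Under (Core), take $z=\mathbf 1/2$. Obtain $S$ from $S_0$ by replacing one agent of $i$'s type by an unused agent of $k$'s type. Strong convexity gives $\Psi/2-\ell_z\ge r^2/16$.

In both cases, everywhere on $Y$,
$$\sum_{j\in S}w_j-\ell_z\ \ge\ \frac{b_k-b_i}2-O\Big(\frac{\delta r}n\Big)+\frac{r^2}{16n}-O\Big(\frac{\delta^2}n\Big)\ \ge\ \frac{b_k-b_i}2-O\Big(\frac{\delta^2}n\Big).$$
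Since $S$ does not $\varepsilon$-prefer $z$, (7) gives $b_k-b_i=O(\delta^2/n)$. $\square$

*Proof of Theorem C.* Fix $\omega$, and let $q_k=2^k(\Lambda(2^{-k})-\Lambda(0))$ for $0\le k\le\kappa$. Claim 14 gives $q_{k-1}\le q_k+O(2^k\delta^2)$, and Claim 15 gives $q_\kappa\le O(\delta)$. Summing,
$$q_0-O(\delta)\le q_k\le O(\delta)\qquad\text{for all }k.$$
The same argument with $s$ replaced by $1-s$ shows that $-q_0=\Lambda(0)-\Lambda(1)\le O(\delta)$. Hence $\Lambda$ is constant on $J$ up to $O(\delta)$. The four types $(\omega,0)$ have the same $h$, so Claim 15 links the four values of $\omega$. Since $\sum_ib_i=1+O(n\varepsilon)$, every income is $(1+O(\delta))/n$. By (6),
$$\nabla\Psi(y^*)=\sum_ib_i\nabla h_i(y^*)=\nabla\varphi(y^*)+O(\delta).$$

The point $\xi(y^*)$ minimizes $\xi\mapsto\Psi(y(\xi))$ on the square. It is therefore an $O(\delta/\sigma)$-KKT point of $f$, and so an $(\varepsilon_0/2)$-KKT point by the choice of $\delta$.

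The function $\Psi$ is $\frac14$-strongly convex and can be evaluated from $x$. We can thus compute $\xi(y^*)$ to within distance $\varepsilon_0/(10L_0)$ in polynomial time. Rounding each coordinate that lies within this distance of $0$ or $1$ to that value gives an $\varepsilon_0$-KKT point. As $n=O(1+\log(L_0/\varepsilon_0))$, the reduction is polynomial. $\square$

## References

* [BCM22] S. Boodaghians, B. R. Chaudhury, R. Mehta. Polynomial time algorithms to find an approximate competitive equilibrium for chores. SODA 2022; arXiv:2107.06649.
* [BMSY17] A. Bogomolnaia, H. Moulin, F. Sandomirskiy, E. Yanovskaya. Competitive division of a mixed manna. *Econometrica* 85, 2017.
* [BS24] S. Brânzei, F. Sandomirskiy. Algorithms for competitive division of chores. *Math. Oper. Res.*, 2024.
* [CFSV19] V. Conitzer, R. Freeman, N. Shah, J. Wortman Vaughan. Group fairness for the allocation of indivisible goods. AAAI 2019.
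* [CGMM22] B. R. Chaudhury, J. Garg, P. McGlaughlin, R. Mehta. Competitive equilibrium with chores: combinatorial algorithm and hardness. EC 2022.
* [CJS24] H. Chen, C. Jiang, A. M.-C. So. Computing competitive equilibrium for chores: linear convergence and lightweight iteration. arXiv:2410.04036.
* [CKMN24] B. R. Chaudhury, C. Kroer, R. Mehta, T. Nan. Competitive equilibrium for chores: from dual Eisenberg–Gale to a fast, greedy, LP-based algorithm. EC 2024.
* [CKMN25] B. R. Chaudhury, C. Kroer, R. Mehta, T. Nan. Tâtonnement dynamics for Fisher markets with chores. arXiv:2511.21162.
* [DS63] G. Debreu, H. Scarf. A limit theorem on the core of an economy. *Int. Econ. Rev.* 4, 1963.
* [Eis61] E. Eisenberg. Aggregation of utility functions. *Management Science* 7, 1961.
* [FGHS23] J. Fearnley, P. Goldberg, A. Hollender, R. Savani. The complexity of gradient descent: CLS = PPAD ∩ PLS. *J. ACM* 70, 2023.
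* [FSV20] R. Freeman, N. Shah, R. Vaish. Best of both worlds: ex-ante and ex-post fairness in resource allocation. EC 2020.
* [GLS88] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
* [GMQ22] J. Garg, A. Murhekar, J. Qin. Fair and efficient allocations of chores under bivalued preferences. AAAI 2022.
* [Hof52] A. J. Hoffman. On approximate solutions of systems of linear inequalities. *J. Res. Nat. Bur. Standards* 49, 1952.
* [KMN26] C. Kroer, R. Mehta, T. Nan. The complexity of computing a competitive equilibrium in Fisher markets with chores. arXiv:2611.11556.
* [LMT+26] Q. Liu, S. Ma, Y. Tao, M. Yang, W. Zheng. Competitive equilibrium for linear chores is CLS-complete. arXiv:2611.06589.
* [Rob72] S. M. Robinson. Extension of Newton's method to nonlinear functions with values in a cone. *Numer. Math.* 19, 1972.
* [Sha26] N. Shah. Computing fair and efficient allocations of indivisible chores is PPAD-complete. arXiv:2612.40895.
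* [TV24] T. Tröbst, V. V. Vazirani. Cardinal-utility matching markets: the quest for envy-freeness, Pareto-optimality, and efficient computability. EC 2024.
* [Var74] H. Varian. Equity, envy, and efficiency. *J. Econ. Theory* 9, 1974.
* [Var76] H. Varian. Two problems in the theory of fairness. *J. Public Econ.* 5, 1976.

## Appendix A: Technical Proofs

**Proof of Lemma 7.** Let $w$ be a solution of least $\ell_\infty$ norm, and assume $w\ne0$. By linear programming duality, there are multipliers $\mu_v\ge0$, supported on tight constraints, such that $q=\sum_v\mu_vv$ satisfies $\|q\|_1=1$ and $\|w\|_\infty=-\langle q,w\rangle$. By Carathéodory's theorem, we may take the vectors in the support to be linearly independent. Then
$$\|w\|_\infty=\sum_v\mu_vc_v\le\nu\sum_v\mu_v ,$$
so it suffices to show that $\sum_v\mu_v\le n^2$.

On the vertices $\{0,1,\dots,n\}$, represent $e_i-e_k$ by an arc $i\to k$ and $e_i-\mathbf 1/n$ by an arc $i\to0$. Give each arc the flow $\mu_v$. By independence, the arcs form a forest. There are at most $n-1$ of them, since all comparisons are orthogonal to $\mathbf 1$. So some component $A$ omits vertex $0$.

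Let $c$ be the total flow into $0$. The net outflow at $i\ge1$ is $q_i+c/n$, and these outflows sum to zero over $A$. Hence $c\le n$, and $\sum_i|q_i+c/n|\le n+1$. Removing an arc splits its tree into two parts, at least one of which omits $0$. The flow on the arc is the absolute net outflow of that part, so it is at most $n+1$. Therefore $\sum_v\mu_v\le(n-1)(n+1)\le n^2$. $\square$

**Proof of Claim 11.** Write $h=h_i$. On $Y$ we have $|\langle\omega,y\rangle|\le1/400$ and $\|y\|_2\le0.004$. This gives $|h|\le0.04$ and $\|\nabla h-8s\omega\|_2\le0.04$.

Restrict $h$ to a line with unit direction $v$, and put $c=|\langle\omega,v\rangle|$. The derivative $h'$ is Lipschitz, and almost everywhere
$$h''+(h')^2\ge(1.99-8sc^2)+(32s^2c^2-0.04^2)\ge1.4 ,$$
because $8s-32s^2\le\frac12$. Thus $(e^h)''\ge1$ almost everywhere, and $e^h$ is 1-strongly convex. The function $N_i$ is the perspective of $e^h$ composed with a linear map, so it is convex.

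Finally, $\|P\,\partial y/\partial p_j\|_2\le\sqrt2/100+\|y\|_2\le0.02$. Hence
$$\frac{\partial N_i}{\partial p_j}=e^h\Big(1+\Big\langle\nabla h,\ P\frac{\partial y}{\partial p_j}\Big\rangle\Big)\ge e^h(1-8.04\cdot0.02)>0 .$$
Since $C$ is convex, $N_i$ is nondecreasing on $C$. $\square$
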